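\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\ $\Box$\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\ }
\allowdisplaybreaks

\begin{document}
\title{Sharp threshold and melting rates for the Stefan problem\\ in a half-space with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-phase Stefan problem in $\R^N_+$, $N\ge1$, with heat flux $u^p$ through the wall, assuming neither symmetry nor regularity of the free boundary. For every $p>1$, a single amplitude $\lambda_*$ of the initial temperature separates exponential decay from blow-up. If $(N-2)p<N$, the threshold solution is global, its maximum has exact order $t^{-1/(2p-1)}$, and the water region has inner and outer radii of exact order $t^{(p-1)/(2p-1)}$. For $N\ge2$ this region does not become round. We also obtain sharp logarithmic laws for the blow-up time and the final size of the water region near $\lambda_*$. If $(N-2)p>N$, every global solution decays exponentially and the threshold solution blows up in finite time. The case $N=1$ proves two conjectures of Araya and Ishige.
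\end{abstract}

\section{Introduction}

Let the half-space $H:=\{x=(x',x_N)\in\R^N:x_N>0\}$, $N\ge1$, be filled with water and ice, and let an exothermic reaction take place on the wall $\partial H$. The temperature $u$ and the water region $\Omega(t)\subset\overline H$ satisfy
\[
\tag{P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u & \mbox{in }\Omega(t)\cap H,\\[2pt]
\partial_\nu u=u^p & \mbox{on }\Omega(t)\cap\partial H,\\[2pt]
u=0,\quad V=|\nabla u| & \mbox{on }\partial\Omega(t)\cap H,\\[2pt]
u(0)=\varphi,\quad\Omega(0)=\Omega_0,\quad &
\end{array}
\right.
\]
where $p>1$, $\partial_\nu:=-\partial/\partial x_N$, and $V$ is the normal velocity of the free boundary. We set $u=0$ in the ice. The data belong to the set $W$ of pairs $(\Omega_0,\varphi)$ such that
\begin{itemize}
\item $\Omega_0$ is a bounded, relatively open subset of $\overline H$ with $0\in\Omega_0$;
\item $\varphi\in C(\overline H)\cap W^{1,2}(H)$ is nonnegative, vanishes outside $\Omega_0$, and does not vanish identically on any component of $\Omega_0$.
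\end{itemize}
A solution is called \emph{fast} if it is global, $\bigcup_t\Omega(t)$ is bounded, and $\|u(t)\|_{L^\infty}$ decays exponentially. Small data give fast solutions and large data give blow-up. Our subject is what lies between.

The question goes back to Ghidouche, Souplet and Tarzia~\cite{GST} and Fila and Souplet~\cite{FS}. For the one-dimensional Stefan problem with an interior source $u^p$, they found an intermediate class of \emph{slow} solutions, which tend to zero but melt all the ice. Radial versions were studied in, e.g., \cite{ZGL}. Araya and Ishige~\cite{AI} treated (P) for $N=1$, where $\Omega(t)=[0,s(t))$. They proved that the initial temperature $\lambda\varphi$ gives a slow solution exactly when $\lambda$ lies in a nonempty compact interval $[\lambda_*,\lambda^*]$, and that then $s(t)=o(t^{1/2})$. For nonincreasing $\varphi$ they also proved $s(t)\ge ct^{(p-1)/(2p-1)}$. They conjectured that this lower bound holds for all data and that there is a matching upper bound. Whether $\lambda_*=\lambda^*$ was left undecided. For the problem without ice, Ishige and Kawakami~\cite{IK} classified the global solutions when $1+1/N<p<p_S$, where
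\[
p_S:=\frac N{N-2}\quad\mbox{if }N\ge3,\qquad p_S:=\infty\quad\mbox{if }N\le2 .
\]

We prove that the threshold is a single point in all dimensions and for all exponents, and we determine the behavior at the threshold for every $p\ne p_S$. For $N\ge2$ the wall rules out a radial reduction, and the free boundary may develop singularities. We therefore use the enthalpy formulation.

\begin{definition}
Let $(\Omega_0,\varphi)\in W$ and $0<T<\infty$. A solution to {\rm(P)} on $[0,T]$ is a bounded measurable function $e\ge0$ with $e(0)=\one_{\Omega_0}+\varphi$ such that $u:=(e-1)_+$ is continuous on $[0,T]\times\overline H$ and
\begin{equation}\label{weak}
\Big[\int_He\psi\Big]_{0}^{t}=\int_0^t\!\!\int_H(e\,\partial_t\psi+u\Delta\psi)+\int_0^t\!\!\int_{\partial H}(u^p\psi-u\,\partial_\nu\psi)
\end{equation}
for all $t\in[0,T]$ and $\psi\in C_c^\infty([0,T]\times\overline H)$. We set $\Omega(t):=\{x\in\overline H:u(t,x)>0\}$ for $t>0$, and also refer to $u$ as the solution.
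\end{definition}

Classical solutions, in particular those of \cite{AI}, are solutions in this sense. Existence and uniqueness up to a maximal time $T_m$ are shown in Section~2. Put
\begin{gather*}
M(t):=\|u(t)\|_{L^\infty},\qquad r(t):={\rm dist}(0,\overline H\setminus\Omega(t)),\qquad R(t):=\sup_{x\in\Omega(t)}|x|,\\
\sigma:=\frac1{p-1},\qquad\alpha:=\frac1{2p-1},\qquad\beta:=\frac{p-1}{2p-1}.
\end{gather*}
Given $(\Omega_0,\varphi)\in W$, a subscript $\lambda>0$ refers to the solution with data $(\Omega_0,\lambda\varphi)$, whose maximal existence time is $T_\lambda$. We write $f\asymp g$ if $f/g$ stays between two positive constants, which may depend on $N$, $p$ and $(\Omega_0,\varphi)$.

\begin{theorem}\label{T1}
Let $N\ge1$, $p>1$ and $(\Omega_0,\varphi)\in W$. There is $\lambda_*\in(0,\infty)$ such that $u_\lambda$ is fast if and only if $\lambda<\lambda_*$, and $T_\lambda<\infty$ for every $\lambda>\lambda_*$.
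\end{theorem}

The next theorem describes the transition below the Sobolev exponent.

\begin{theorem}\label{T2}
In Theorem~{\rm\ref{T1}}, assume $p<p_S$.
\begin{itemize}
\item[{\rm(1)}] {\bf Rates}: $T_{\lambda_*}=\infty$, and for $t\ge1$,
\[
M_{\lambda_*}(t)\asymp t^{-\frac1{2p-1}},\qquad r_{\lambda_*}(t)\asymp R_{\lambda_*}(t)\asymp t^{\frac{p-1}{2p-1}}.
\]
\item[{\rm(2)}] {\bf Shape}: If $N\ge2$, then $\liminf_{t\to\infty}R_{\lambda_*}(t)/r_{\lambda_*}(t)>1$.
\item[{\rm(3)}] {\bf Behavior near the threshold}: With $\Omega_\lambda(\infty):=\bigcup_t\Omega_\lambda(t)$,
\begin{align*}
|\Omega_\lambda(\infty)|^{\frac1N}\asymp R_\lambda(\infty)&\asymp|\log(\lambda_*-\lambda)|^{p-1}&&\mbox{as }\lambda\nearrow\lambda_*,\\
T_\lambda&\asymp|\log(\lambda-\lambda_*)|^{2p-1}&&\mbox{as }\lambda\searrow\lambda_*.
\end{align*}
\end{itemize}
\end{theorem}

For $N=1$, Theorem~\ref{T1} gives $\lambda_*=\lambda^*$ in \cite{AI}, and Theorem~\ref{T2}~(1) gives both conjectures made there. The condition $p<p_S$ is necessary for every choice of data, and above $p_S$ slow solutions disappear altogether.

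\begin{theorem}\label{T3}
In Theorem~{\rm\ref{T1}}, assume $N\ge3$.
\begin{itemize}
\item[{\rm(1)}] If $p>p_S$, then every global solution is fast. In particular, $T_{\lambda_*}<\infty$.
\item[{\rm(2)}] If $p=p_S$, then either $T_{\lambda_*}<\infty$ or $\limsup_{t\to\infty}t^{\frac1{2p-1}}M_{\lambda_*}(t)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
(1) An unboundedly expanding Stefan front becomes spherical when the heat comes from a bounded body~\cite{Ma} or from a homogeneous interior reaction~\cite{DMW}. In (P) the source spreads along the wall as fast as the front does, and the water region stays flattened; see \eqref{oblate}.

(2) For the supercritical semilinear heat equation in a fixed domain, decay of all global solutions was proved in \cite{CDZ,BS,So} for convex domains. Theorem~\ref{T3}~(1) needs no condition on the shape of $\Omega_0$.

(3) We do not determine the behavior of the threshold solution for $p=p_S$. Nor do we prove that $t^{-\beta}\Omega_{\lambda_*}(t)$ has a limit for $p<p_S$.
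\end{remark}

The proofs rest on three observations. First, if $u<v$ are two solutions, then $(u^{1-p}-v^{1-p})^{-\sigma}$ is a subsolution of the \emph{linear} Neumann problem. Hence a solution below the threshold is dominated by a linear heat flow. Convex changes of unknown were used for related purposes by Brezis, Cazenave, Martel and Ramiandrisoa~\cite{BCMR}, and by Quittner and Souplet~\cite{QS}, who proved boundedness of subthreshold solutions of semilinear heat equations. Second, the time integral of $u$ solves an obstacle problem (cf.~\cite{FK}), which forces the height of $\Omega(t)$ to be comparable to its inner radius. Together with Quittner's Liouville theorem~\cite{Q}, this determines the time needed for the height to double. Third, the weighted energy of Giga and Kohn~\cite{GK} is almost monotone for the Stefan problem, with an error that is an explicit integral over the newly melted region. This allows us to follow the strategy of \cite{CDZ,BS,So} without convexity.

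Section~2 contains the basic theory. Section~3 deals with fast solutions. Sections~4 and~5 treat global solutions for $p<p_S$ and $p\ge p_S$, respectively. The theorems are proved in Section~6.

\section{Preliminaries}

The letters $c$, $C$ denote positive constants that may change between occurrences. Functions on $\overline H$ are extended evenly to $\R^N$ when convenient. We write $B_s(x)$ for balls of $\R^N$, $B_s:=B_s(0)$, $\delta_{\partial H}$ for the surface measure on $\partial H$, and $S(t)$ for the Neumann heat semigroup of $H$. Set
\[
h(t):=\sup_{x\in\Omega(t)}x_N,\qquad D:=\{(t,x):t>0,\ u(t,x)>0\},\qquad E(v):=\frac12\int_H|\nabla v|^2-\frac1{p+1}\int_{\partial H}v^{p+1}.
\]
Then $r\le h\le R$. We will use the relations $1/\beta=2+\sigma$, $\sigma\beta=\alpha=1-2\beta$ and $1-p\alpha=\beta$.

\begin{lemma}\label{structure}
Let $e$ be a solution on $[0,T]$. Then $u$ satisfies the heat equation and the boundary condition classically in $D$, the sets $\Omega(t)$ are nondecreasing, and $e(t)=u(t)+\one_{\Omega(t)}$. For $0<\ell^2\le t$,
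\begin{equation}\label{rep}
u(t)\le S(\ell^2)u(t-\ell^2)+C\ell\sup_{[t-\ell^2,t]\times\partial H}u^p .
\end{equation}
For $t_0<t_1$, the function $w:=\int_{t_0}^{t_1}u\,dt$ is positive exactly on $\Omega(t_1)$, and
\begin{equation}\label{obst}
\Delta w=e(t_1)-e(t_0)-2\Big(\int_{t_0}^{t_1}u^p\,dt\Big)\delta_{\partial H}\quad\mbox{in }\R^N.
\end{equation}
\end{lemma}
\pf By \eqref{weak}, $\partial_te-\Delta u=2u^p\delta_{\partial H}$ in $\R^N$, and \eqref{obst} holds. In $D$ we have $e=u+1$, so $u$ is classical there by linear parabolic regularity. If $\Psi$ is smooth and vanishes near $0$, it follows that
\begin{equation}\label{Psi}
(\partial_t-\Delta)\Psi(u)=-\Psi''(u)|\nabla u|^2\ \mbox{ in }H,\qquad\partial_\nu\Psi(u)=\Psi'(u)u^p\ \mbox{ on }\partial H.
\end{equation}
Approximating the identity by convex $\Psi$, we get $\partial_tu-\Delta u\le2u^p\delta_{\partial H}$. This gives \eqref{rep} by Duhamel's formula, and it shows that $e-u\in[0,1]$ is nondecreasing in $t$. Thus $e=u+1$ on $[t_0,T]\times\Omega(t_0)$, and the strong maximum principle gives $u>0$ there for $t>t_0$. Hence $\Omega(t)$ is nondecreasing and $\{w>0\}=\Omega(t_1)$. Finally, take $t_0=0$. Since $w\in W^{2,2}_{\rm loc}(H)$, we have $\Delta w=0$ a.e.\ on $\{w=0\}$, so $e(t_1)=0$ a.e.\ outside $\Omega(t_1)$.\qed

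The first estimate below adapts the nondegeneracy argument for the obstacle problem~\cite{Ca} to the wall.

\begin{lemma}\label{speed}
Let $t_0$, $t_1$, $w$ be as above, $\tau:=t_1-t_0$, and $u\le m$ on $[t_0,t_1]$. Then
\begin{align}
R(t_1)&\le R(t_0)+C\big((m\tau)^{\frac12}+m^p\tau\big),\label{R}\\
h(t_1)&\le b+\Big(2\max_{\{x_N=b\}}w\Big)^{\frac12}\le b+\Big(2\int_{t_0}^{t_1}M\,dt\Big)^{\frac12}\quad\mbox{for all }b\ge h(t_0).\label{h}
\end{align}
In particular, $e$ has bounded support and $h$ is continuous.
\end{lemma}
\pf Let $c_0:=1/(4N+7)$. Suppose first that $d>0$ satisfies $2m^{p-1}d\le1$ and $m\tau<c_0d^2$. We claim that every $x_0\in\Omega(t_1)$ is within distance $d$ of $\Omega(t_0)$. If not, \eqref{obst} gives
\[
\Delta w\ge1-d^{-1}w\,\delta_{\partial H}\quad\mbox{in }B_d(x_0)\cap\{w>0\}.
\]
Put $g:=1+e^{-|x_N|/d}$ and $q:=c_0|x-x_0|^2$. The function $w/g-q$ is positive at $x_0$ and negative on $\partial B_d(x_0)$, since $w\le m\tau$. So it attains its maximum $\mu\in(0,c_0d^2)$ at some $x_1\in B_d(x_0)$ with $w(x_1)>0$. The function $\phi:=g(\mu+q)$ satisfies $w\le\phi$ in $B_d(x_0)$, with equality at $x_1$, and
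\[
\Delta\phi\le(4N+6)c_0-d^{-1}\phi\,\delta_{\partial H}.
\]
Thus $\Delta(w-\phi)\ge c_0$ near the maximum point $x_1$, which is impossible. This proves the claim.

In general, let $n$ be the least positive integer for which $d:=(2m\tau/(c_0n))^{1/2}$ satisfies $2m^{p-1}d\le1$. Then $n\le1+Cm^{2p-1}\tau$. The claim, applied on $n$ equal subintervals, gives $R(t_1)\le R(t_0)+nd$ and hence \eqref{R}.

For \eqref{h}, put $k:=(2\max_{\{x_N=b\}}w)^{1/2}$ and $\overline w:=\frac12(b+k-x_N)_+^2$. On the bounded open set $\{x_N>b,\ w>\overline w\}$ we have $\Delta w\ge1\ge\Delta\overline w$, and $w=\overline w$ on its boundary. So this set is empty.\qed

Applying \eqref{R} on unit intervals, we see that for a global solution and $C_1,c_1,\gamma>0$,
\begin{equation}\label{sum}
M(t)\le C_1\exp(-c_1t^\gamma)\ \mbox{ for }t\ge t_0\quad\Longrightarrow\quad R(\infty)\le R(t_0)+C,
\end{equation}
with $C$ independent of $t_0$.

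We will also use the following \emph{maximum principle in $D$}. Let $z$ be continuous on $\overline D\cap\{t_0\le t\le t_1\}$, with $\partial_tz\le\Delta z$ and $\partial_\nu z\le K|z|$ classically in $D$. If $z\le0$ at $t=t_0$ and wherever $u=0$, then $z\le0$. Indeed, for $k>K$ the function $z\exp(kx_N-2k^2t)$ has no positive maximum.

Next we use the duality method (cf.~\cite{Fr,Ai}) to obtain an $L^1$ estimate with the correct time scale.

\begin{lemma}\label{L1}
{\rm(1)} Let $e_1$, $e_2$ be solutions with $u_1,u_2\le m$ on $[t_0,t_1]$, and $K:=pm^{p-1}$. If $t_1-t_0\le1/(18K^2)$, then
\[
\|(e_1-e_2)_+(t_1)\|_{L^1}\le3\|(e_1-e_2)_+(t_0)\|_{L^1}.
\]
In particular, uniqueness and the comparison principle hold.

\noindent{\rm(2)} Let $\Omega_0\subset Q:=[-\rho,\rho]^{N-1}\times[0,\rho]$. For each $i$, the function $u(t,x)$ is nonincreasing in $|x_i|$ on $\{x_i\ge\rho\}$ and on $\{x_i\le-\rho\}$. In particular, the maxima of $u(t)$ over $\overline H$ and over $\partial H$ are attained in $Q$.
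\end{lemma}
\pf (1) Put $f:=e_1-e_2$ and $U:=u_1-u_2$. Then $U=af$, where $0\le a\le1$ and $a$ has bounded support. Let $a_n:=n^{-1}+\tilde a_n$, where $\tilde a_n\in C_c^\infty((t_0,t_1)\times H)$, $0\le\tilde a_n\le1$ and $\|a-\tilde a_n\|_{L^2}\le n^{-1}$. Then $f(a-a_n)a_n^{-1/2}\to0$ in $L^2$. Fix $\psi_1\in C_c^\infty(H)$ and $\theta\in C_c^\infty((t_0,t_1)\times\partial H)$ with $0\le\psi_1\le1$ and $0\le\theta\le3K$. Let $\psi$ be the bounded solution of
\[
\partial_t\psi+a_n\Delta\psi=0,\qquad\partial_\nu\psi=\theta,\qquad\psi(t_1)=\psi_1 .
\]
Comparison gives $0\le\psi\le1+e^{-3Kx_N}+18K^2(t_1-t)\le3$. Moreover $a_n^{1/2}\Delta\psi$ is bounded in $L^2$ independently of $n$. To see this, subtract from $\psi$ a fixed smooth compactly supported function with normal derivative $\theta$, multiply the equation by the Laplacian of the difference, and use Gronwall's inequality. By \eqref{weak},
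\[
\int_Hf(t_1)\psi_1+\int_{t_0}^{t_1}\!\!\int_{\partial H}U\theta\le3\int_Hf_+(t_0)+3K\int_{t_0}^{t_1}\!\!\int_{\partial H}U_++\int_{t_0}^{t_1}\!\!\int_Hf(a-a_n)\Delta\psi .
\]
The last term vanishes as $n\to\infty$. Now let $\psi_1\to\one_{\{f(t_1)>0\}}$ and $\theta\to3K\one_{\{U>0\}}$. The boundary terms cancel, and (1) follows.

(2) Let $b\ge\rho$, $G:=\{x_i>b\}$, $e_1:=e$, and let $e_2$ be the reflection of $e$ in $\partial G$. Then $f$ and $U$ are odd under this reflection, and $f(0)\le0$ in $G$. If $i<N$, repeat the argument with $a_n$ even and with $\psi_1$, $\theta$ odd and nonnegative in $G$. Then $\psi$ is odd, $0\le\psi\le3$ in $G$, and we obtain (1) with $L^1(G\cap H)$ in place of $L^1$. If $i=N$, do the same for the even extension of $e$, solving the dual problem in $\R^N$. The sources on $\{x_N=0\}$ and $\{x_N=2b\}$ then contribute a nonpositive term. In both cases $U\le0$ in $G$. The half-spaces $\{x_i<-b\}$ are treated in the same way. Since $b\ge\rho$ is arbitrary, (2) follows.\qed

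\begin{proposition}\label{exist}
For $(\Omega_0,\varphi)\in W$, problem {\rm(P)} has a unique maximal solution. There is $T_0>0$, depending only on $p$ and an upper bound for $\varphi$, such that $T_m>T_0$ and $M\le\|\varphi\|_{L^\infty}+1$ on $[0,T_0]$. If $T_m<\infty$, then $M(t)\to\infty$ as $t\nearrow T_m$. Furthermore, $(\Omega(t),u(t))\in W$ for $t<T_m$, and
\begin{equation}\label{energy}
E(u(t_1))+\int_{t_0}^{t_1}\|\partial_tu\|_{L^2}^2\,dt\le E(u(t_0)),\qquad0\le t_0<t_1<T_m.
\end{equation}
\end{proposition}
\pf Let $\chi$ be smooth and nondecreasing on $[0,\infty)$, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Put $\chi_\epsilon(s):=\chi(s/\epsilon)$. Choose regular functions $\varphi_\epsilon\ge0$, supported in a fixed ball and compatible with the boundary condition, which are within $\epsilon^2$ of $\varphi+\min\{\epsilon,{\rm dist}(\cdot,\overline H\setminus\Omega_0)\}$ in $L^\infty\cap W^{1,2}$. Then $\varphi_\epsilon\to\varphi$ in $L^\infty\cap W^{1,2}$ and $\chi_\epsilon(\varphi_\epsilon)\to\one_{\Omega_0}$. The uniformly parabolic problem
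\begin{equation}\label{reg}
(1+b_\epsilon)\partial_tu_\epsilon=\Delta u_\epsilon,\quad b_\epsilon:=\chi_\epsilon'(u_\epsilon),\qquad\partial_\nu u_\epsilon=u_\epsilon^p,\qquad u_\epsilon(0)=\varphi_\epsilon
\end{equation}
has a classical solution as long as it stays bounded (see \cite{LSU,Li}). Since $(u_\epsilon-\epsilon)_+$ is a subsolution of the heat equation with flux at most $u_\epsilon^p$, Duhamel's formula gives $u_\epsilon\le m:=\|\varphi\|_{L^\infty}+1$ on an interval $[0,T_0]$ as in the statement. On this interval, comparison gives
\[
u_\epsilon\le C\exp\big(Ct-(1+|x'|^2)^{\frac12}-m^{p-1}x_N\big)
\]
uniformly in $\epsilon$. We also have
\begin{equation}\label{regenergy}
E(u_\epsilon(t))+\int_0^t\!\!\int_H(1+b_\epsilon)|\partial_tu_\epsilon|^2=E(\varphi_\epsilon).
\end{equation}
So, along a subsequence, $u_\epsilon\to u$ in $C([0,T_0];L^2)$ and weakly in $W^{1,2}((0,T_0)\times H)$. For each $t$, $u_\epsilon(t)$ converges weakly in $W^{1,2}$ and its trace converges in $L^2$. By the equation, $\chi_\epsilon(u_\epsilon(t))$ converges weakly-$*$ for each $t$. Its limit lies in $[0,1]$ and equals $1$ where $u(t)>0$. Adding this limit to $u$, we get a function $e$ satisfying \eqref{weak}.

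A bounded weak solution of the Stefan problem with $\partial_tu,\nabla u\in L^2$, bounded Neumann data and continuous initial temperature is continuous up to the initial time and up to a $C^1$ lateral boundary. This is a local result; see \cite{DB} and \cite[Theorem~1.2]{Liao}. So $e$ is a solution on $[0,T_0]$, and \eqref{regenergy} gives \eqref{energy} for $t_0=0$, $t_1\le T_0$. The remaining assertions follow by restarting and by Lemma~\ref{L1}.\qed

In this construction, Lemma~\ref{structure} identifies the weak limit of $\chi_\epsilon(u_\epsilon(t))\in[0,1]$ with $\one_{\Omega(t)}$. Integrating \eqref{reg} shows that the total masses converge as well. Hence
\begin{equation}\label{chi}
\chi_\epsilon(u_\epsilon(t))\to\one_{\Omega(t)}\quad\mbox{in }L^1(H)\mbox{ for each }t\in[0,T_0].
\end{equation}
Also, since $\nabla u\in L^2$, approximation shows that \eqref{Psi} holds weakly for $\Psi(u)=u^k$, $k\ge2$. The last lemma of this section uses Levine's concavity argument~\cite{Le}.

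\begin{lemma}\label{global}
If $T_m=\infty$, then
\[
\int_0^\infty\|\partial_tu\|_{L^2}^2\,dt\le E(\varphi),\qquad\int_0^t\|\nabla u\|_{L^2}^2\,ds\le C(1+t).
\]
In particular, $E(u(t))\ge0$ for all $t$.
\end{lemma}
\pf Let $y:=\|u\|_{L^2}^2$ and $I(t):=\int_0^t\|\partial_tu\|_{L^2}^2$. By \eqref{Psi} and \eqref{energy},
\begin{equation}\label{y}
y'=-2(p+1)E(u)+(p-1)\|\nabla u\|_{L^2}^2\ge2(p+1)(I-E(\varphi))+(p-1)\|\nabla u\|_{L^2}^2 .
\end{equation}
Suppose $I(t_0)>E(\varphi)$, and put $F(t):=\int_{t_0}^ty$. Then $F'\to\infty$, and the Cauchy--Schwarz inequality gives
\[
FF''\ge2(p+1)F\,(I-I(t_0))\ge\frac{p+1}2(F'-y(t_0))^2\ge\frac{p+3}4(F')^2
\]
for large $t$. So $F^{-(p-1)/4}$ is eventually concave, strictly decreasing and positive, which is impossible. Hence $I\le E(\varphi)$. This gives $y(t)\le2y(0)+2tE(\varphi)$, and the second bound follows by integrating \eqref{y}. For the last assertion, restart at time $t$.\qed

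\section{Solutions with exponential decay}

In this section $p>1$ is arbitrary. We begin with a version of \cite[Proposition~4.4]{AI} in which only the height of the water region appears.

\begin{proposition}\label{crit}
There is $\delta_0=\delta_0(p)>0$ such that, if $M(t_0)\le\delta_0\min\{1,h(t_0)^{-\sigma}\}$ for some $t_0\in[0,T_m)$, then $u$ is fast.
\end{proposition}
\pf Put $m:=M(t_0)$, $h_0:=h(t_0)$, $k:=\pi/(9h_0)$ and
\[
A(t,x):=2m\exp(-k^2(t-t_0))\cos(k(x_N+h_0)).
\]
For $0\le x_N\le2h_0$, this is a positive solution of the heat equation with $A(t_0)\ge m$. If $\delta_0$ is small, then $(2m)^{p-1}\le k\sin(\pi/9)$, so $\partial_\nu A\ge A^p$. As long as $h\le2h_0$, the maximum principle in $D$ gives $u\le A$. Then \eqref{h} gives $h\le h_0+2m^{1/2}/k\le3h_0/2$ for small $\delta_0$. By continuity of $h$, we have $u\le A$ in $D$ up to $T_m$. So $T_m=\infty$, and \eqref{sum} completes the proof.\qed

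The next lemma is the key to the uniqueness of the threshold.

\begin{lemma}\label{key}
Let $0<\lambda<\mu$ and $a:=(\lambda^{1-p}-\mu^{1-p})^{-\sigma}$. Then $T_\lambda\ge T_\mu$, and for $0<t<T_\mu$,
\[
u_\lambda(t)\le\frac\lambda\mu u_\mu(t),\qquad u_\lambda(t)\le aS(t)\varphi,\qquad M_\lambda(t)\le2a\|\varphi\|_{L^\infty}\exp\Big(-\frac t{h_\lambda(t)^2}\Big).
\]
\end{lemma}
\pf Write $u=u_\lambda$, $v=u_\mu$ and $\theta=\lambda/\mu$, and let $D$ be the positivity set of $u$. By Lemma~\ref{L1}, $u\le v$. So $T_\lambda\ge T_\mu$, and $v$ is positive and classical in $D$. Since $\partial_\nu(\theta v)\ge(\theta v)^p$, the maximum principle in $D$ gives $u\le\theta v$. In $D$, define
\[
z:=(u^{1-p}-v^{1-p})^{-\sigma}=v\,\Phi(u/v),\qquad\Phi(s):=s(1-s^{p-1})^{-\sigma}.
\]
Then $u\le z\le(1-\theta^{p-1})^{-\sigma}u$. So $z$ extends continuously by zero where $u=0$, and $z(0)=a\varphi$. Since $\Phi'(s)=(1-s^{p-1})^{-p\sigma}$ is increasing, we have in $D$
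\[
\partial_tz-\Delta z=-v\,\Phi''(u/v)\,|\nabla(u/v)|^2\le0,\qquad\partial_\nu z=z^p\big(u^{-p}\partial_\nu u-v^{-p}\partial_\nu v\big)=0 .
\]
The maximum principle in $D$ gives $z(t)\le aS(t)\varphi$. For the last bound, fix $t$ and put $b:=h_\lambda(t)$. Since $\cos1>1/2$, we may compare $z(s,x)$ with $2a\|\varphi\|_{L^\infty}\exp(-s/b^2)\cos(x_N/b)$ for $0\le s\le t$.\qed

\begin{proposition}\label{sub}
If $T_\mu=\infty$ and $0<\lambda<\mu$, then $u_\lambda$ is fast.
\end{proposition}
\pf The second bound in Lemma~\ref{key} gives $M_\lambda(t)\le C(1+t)^{-1/2}$. So $h_\lambda(t)\le C(1+t)^{1/4}$ by \eqref{h}. The third bound then gives $M_\lambda(t)\le C\exp(-ct^{1/2})$, and Proposition~\ref{crit} applies at a large time.\qed

To compare nearby amplitudes, let $0<\ell\le1$, $t<\min\{T_\lambda,T_\mu\}$ and $t':=(t-\ell^2)_+$. By \eqref{rep},
\begin{equation}\label{stab}
M_\lambda(t)\le M_\mu(t')+C\ell^{-N}\|e_\lambda(t')-e_\mu(t')\|_{L^1}+C\ell\max_{[t',t]}M_\lambda^p .
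\end{equation}
Here $C$ may depend on $\varphi$. When $t'=0$, we use that the $L^1$ and $L^\infty$ norms of $(\lambda-\mu)\varphi$ are proportional.

\begin{proposition}\label{open}
The set of $\lambda$ for which $u_\lambda$ is fast is open.
\end{proposition}
\pf Let $u_\mu$ be fast, and fix $T>0$. As long as $t\le T$ and $M_\lambda\le\sup M_\mu+1$, Lemma~\ref{L1} gives $\|e_\lambda(t)-e_\mu(t)\|_{L^1}\le C_T|\lambda-\mu|$. Use \eqref{stab}, first with $\ell$ small and then with $\lambda$ close to $\mu$. By continuation, $T_\lambda>T$ and $M_\lambda\le M_\mu+o(1)$ uniformly on $[0,T]$ as $\lambda\to\mu$. By \eqref{h},
\[
\limsup_{\lambda\to\mu}h_\lambda(T)\le h_\mu(0)+\Big(2\int_0^\infty M_\mu\,dt\Big)^{\frac12},
\]
and this bound does not depend on $T$. If $T$ is large, Proposition~\ref{crit} therefore applies to $u_\lambda$ at time $T$ for all $\lambda$ near $\mu$.\qed

\section{Global-in-time solutions in the subcritical case}

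In this section $p<p_S$. By Quittner's Liouville theorem \cite[Theorem~1]{Q}, the problem
\begin{equation}\label{entire}
\partial_sv=\Delta v\ \mbox{ in }\R\times H,\qquad\partial_\nu v=v^p\ \mbox{ on }\R\times\partial H
\end{equation}
has no positive bounded classical solution. By uniqueness and the strong maximum principle, its only bounded nonnegative solution is therefore zero. We apply this twice, through rescaling arguments of the kind used in \cite{Gi,PQS}.

\begin{proposition}\label{bound}
Let $(\lambda_n)$ be a bounded sequence such that each $u_{\lambda_n}$ is fast. Then $\sup_n\sup_tM_{\lambda_n}(t)<\infty$.
\end{proposition}
\pf Suppose that $m_n:=\sup_tM_{\lambda_n}(t)\to\infty$ along a subsequence. By the maximum principle and Proposition~\ref{exist}, $m_n=u_{\lambda_n}(t_n,x_n)$ with $x_n\in\partial H$ and $t_n\ge T_0>0$ for large $n$. Put $\ell_n:=m_n^{1-p}$ and
\[
v_n(s,y):=m_n^{-1}u_{\lambda_n}(t_n+\ell_n^2s,x_n+\ell_ny),\qquad s>-t_n\ell_n^{-2}.
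\]
Then $0\le v_n\le1=v_n(0,0)$. The relations \eqref{rep} and \eqref{Psi} hold for $v_n$, and the latter bounds $\nabla v_n$ in $L^2_{\rm loc}(\R\times\overline H)$. Since $2\sigma+2-N>0$, Lemma~\ref{global} gives
\[
\iint|\partial_sv_n|^2\le\ell_n^{2\sigma+2-N}E(\lambda_n\varphi)\to0 .
\]
So a subsequence converges in $L^2_{\rm loc}$, together with its traces on the wall, to a function $v$ with $0\le v\le1$. The rescaled enthalpy differs from $v_n$ by at most $1/m_n$. Hence $v$ solves \eqref{entire} weakly, and therefore classically. By \eqref{rep}, $1\le[S(\ell^2)v(-\ell^2)](0)+C\ell$ for a.e.\ $\ell>0$. Thus $v\not\equiv0$, a contradiction.\qed

\begin{proposition}\label{rates}
Let $u$ be a bounded global solution which is not fast. Then
\[
M(t)\asymp t^{-\alpha},\qquad r(t)\asymp h(t)\asymp R(t)\asymp t^\beta\qquad\mbox{for }t\ge1.
\]
\end{proposition}
\pf Put $m:=\sup_tM(t)$ and $w(t):=\int_0^tu\,ds$, and let $Q$, $\rho$ be as in Lemma~\ref{L1}. It suffices to consider large $t$.

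\step1 We show that $h\asymp r$ and $h(t)\to\infty$. By \eqref{obst}, $\Delta w(t)\le1+m$ in $\R^N$. Moreover $w(t,x_0)=0$ at some point with $|x_0|=r(t)$. The mean value inequality on $B_{2s}(x_0)$ gives
\begin{equation}\label{mean}
\int_{B_s}w(t)\le Cs^{N+2}\qquad\mbox{for all }s\ge r(t).
\end{equation}
Put $b:=r(t)+2\rho$. By Lemma~\ref{L1}~(2), the maximum of $w(t)$ on $\{x_N=b\}$ is attained at a point $x_1$ with $|x_1|\le Cb$. The function $w(t)$ is subharmonic in $\{x_N>\rho\}$, which contains $B_{b/2}(x_1)$. So \eqref{mean} gives $w(t,x_1)\le Cb^2$. Since $r(t)\ge r(0)>0$, \eqref{h} yields $h(t)\le Cb\le Cr(t)$.

Suppose that $h$ is bounded. By \eqref{mean}, there are $t_n\to\infty$ with $u(t_n)\to0$ in $L^1_{\rm loc}(\overline H)$. Since the maximum of $u$ is attained in $Q$, \eqref{rep} gives $\limsup_nM(t_n+\ell^2)\le C\ell m^p$ for every $\ell>0$. Then $u$ is fast by Proposition~\ref{crit}, a contradiction.

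\step2 We show that
\begin{equation}\label{Mh}
M(t)\asymp h(t)^{-\sigma}\quad\mbox{for large }t.
\end{equation}
The lower bound follows from Proposition~\ref{crit}. Suppose that $h(t_n)M(t_n)^{p-1}\to\infty$ for some $t_n\to\infty$. By \eqref{h},
\begin{equation}\label{holder}
|h(t)-h(s)|\le(2m|t-s|)^{\frac12}.
\end{equation}
Put $d_n:=(8m)^{-1/2}h(t_n)$. Then $d_n^2<t_n$ for large $n$, and $h(s)\ge h(t_n)/2$ for $|s-t_n|\le d_n^2$. By Step~1, $r(s)\ge cd_n$ for these $s$.

Let $s_n$ maximize $M(s)^{p-1}(d_n^2-|s-t_n|)^{1/2}$ on this interval, and set
\[
k_n:=(d_n^2-|s_n-t_n|)^{\frac12},\qquad\ell_n:=M(s_n)^{1-p},\qquad v_n(s,y):=\ell_n^\sigma u(s_n+\ell_n^2s,\ell_ny).
\]
Then $d_n/\ell_n\ge k_n/\ell_n\ge d_nM(t_n)^{p-1}\to\infty$. For $|s|\le k_n^2/(2\ell_n^2)$, we have $v_n\le2^{\sigma/2}$, and $v_n$ solves the equations in \eqref{entire} classically for $|y|<cd_n/\ell_n$. Also $v_n(0,\cdot)$ takes the value $1$ in $\ell_n^{-1}Q$, and these sets are uniformly bounded because $\ell_n\ge m^{1-p}$. By parabolic estimates, a subsequence converges locally uniformly to a bounded nontrivial solution of \eqref{entire}. This contradiction proves \eqref{Mh}.

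\step3 We estimate the doubling time of $h$. Let $t$ be large, $h=h(t)$ and $\ell=\theta h$, where $\theta>0$ is small. By \eqref{Mh} and \eqref{holder}, $M\asymp h^{-\sigma}$ on $[t,t+\ell^2]$, uniformly in $\theta$. Apply \eqref{rep} at a maximum point of $u(t+\ell^2)$ in $Q\subset B_{h/2}$. The heat kernel centered there has mass at most $C\theta$ outside $B_h$. So
\[
ch^{-\sigma}\le C(\theta h)^{-N}\int_{B_h}u(t)+C\theta h^{-\sigma}.
\]
Fixing $\theta$ small, we obtain
\begin{equation}\label{mass}
\int_{B_{h(t)}}u(t)\ge ch(t)^{N-\sigma}.
\end{equation}
For large $j$, let $\tau_j$ be the first time at which $h=2^j$. Integrate \eqref{mass} over $(\tau_j,\tau_{j+1})$ and use \eqref{mean} with $t=\tau_{j+1}$ and $s=2^{j+1}$. This gives
\[
(\tau_{j+1}-\tau_j)2^{j(N-\sigma)}\le C2^{j(N+2)}.
\]
In the other direction, \eqref{h} and \eqref{Mh} give $2^{2j}\le C(\tau_{j+1}-\tau_j)2^{-j\sigma}$. Thus $\tau_{j+1}-\tau_j\asymp2^{j/\beta}$. It follows that $r\asymp h\asymp t^\beta$ and $M\asymp t^{-\alpha}$. Finally, \eqref{R} gives
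\begin{equation}\label{dyadic}
R(2t)-R(t)\le C\big(t^{\frac{1-\alpha}2}+t^{1-p\alpha}\big)\le Ct^\beta,
\end{equation}
so $R(t)\le Ct^\beta$.\qed

\section{Global-in-time solutions in the critical and supercritical cases}

We first derive the almost monotonicity formula. Fix $x_0\in\partial H$ and $T\in(0,T_m)$. For $t<T$ put $\tau:=T-t$ and
\begin{gather*}
G:=2(4\pi\tau)^{-\frac N2}\exp\Big(-\frac{|x-x_0|^2}{4\tau}\Big),\qquad\zeta:=\tau^{\sigma-1}|x-x_0|^2G,\qquad Y(t):=\tau^\sigma\int_Hu^2G,\\
{\cal E}(t):=\tau^{\sigma+1}\Big(\frac12\int_H|\nabla u|^2G-\frac1{p+1}\int_{\partial H}u^{p+1}G\Big)+\frac\sigma4Y(t).
\end{gather*}

\begin{lemma}\label{mono}
For $0\le t_0\le t_1<T$,
\begin{align}
{\cal E}(t_1)&\le{\cal E}(t_0)+\frac1{16}\int_{\Omega(t_1)\setminus\Omega(t_0)}\ \sup_{t_0\le t<T}\zeta(t,x)\,dx,\label{almost}\\
Y(t_1)&\le4(p+1)\sup_{[t_1,T)}{\cal E}.\label{Y}
\end{align}
\end{lemma}
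\pf By subdividing $[t_0,t_1]$, it suffices to prove \eqref{almost} on an interval so short that the solutions $u_\epsilon$ of \eqref{reg}, started at $t_0$, converge as in Proposition~\ref{exist}. Let ${\cal E}_\epsilon$ be the corresponding weighted energy, and put
\[
Z:=\tau\partial_tu_\epsilon-\tfrac12\big((x-x_0)\cdot\nabla u_\epsilon+\sigma u_\epsilon\big).
\]
In the variables $y=\tau^{-1/2}(x-x_0)$ and $s=-\log\tau$, the function $v=\tau^{\sigma/2}u_\epsilon$ satisfies $\partial_sv=\tau^{\sigma/2}Z$ and
\[
\Delta v-\frac y2\cdot\nabla v-\frac\sigma2v=\tau^{\frac\sigma2}(Z+b_\epsilon\tau\partial_tu_\epsilon),\qquad\partial_\nu v=v^p .
\]
Multiply by $\partial_sv\exp(-|y|^2/4)$, integrate, and complete the square in $\tau\partial_tu_\epsilon$. Since $b_\epsilon u_\epsilon^2\le C\epsilon$, we get
\begin{equation}\label{dE}
\begin{split}
{\cal E}_\epsilon'&=-\tau^{\sigma-1}\int_H(Z^2+b_\epsilon\tau\partial_tu_\epsilon Z)G\\
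&\le\frac{\tau^{\sigma-1}}{16}\int_Hb_\epsilon\big((x-x_0)\cdot\nabla u_\epsilon+\sigma u_\epsilon\big)^2G\le\frac18\int_Hb_\epsilon|\nabla u_\epsilon|^2\zeta+O(\epsilon).
\end{split}
\end{equation}
Set $\eta_\epsilon:=1-\chi_\epsilon(u_\epsilon)$ and $P_\epsilon:=\int_0^{u_\epsilon}(1-\chi_\epsilon)$. Then $0\le P_\epsilon\le\min\{\epsilon,u_\epsilon\}$, and \eqref{reg} gives
\begin{equation}\label{layer}
b_\epsilon|\nabla u_\epsilon|^2=(\partial_t-\Delta)P_\epsilon-\tfrac12\partial_t(\eta_\epsilon^2),\qquad\partial_\nu P_\epsilon\ge0 .
\end{equation}
Multiply by $\zeta$ and integrate by parts, using $\partial_\nu\zeta=0$:
\[
\int_{t_0}^{t_1}\!\!\int_Hb_\epsilon|\nabla u_\epsilon|^2\zeta\le\frac12\int_H\Big(-\big[\eta_\epsilon^2\zeta\big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\eta_\epsilon^2\,\partial_t\zeta\,dt\Big)dx+O(\epsilon).
\]
By \eqref{chi}, the right side tends to $\frac12\int_{\Omega(t_1)\setminus\Omega(t_0)}\zeta(t(x),x)\,dx$, where $t(x):=\inf\{t:x\in\Omega(t)\}$. Also ${\cal E}_\epsilon(t_0)\to{\cal E}(t_0)$ and ${\cal E}(t_1)\le\liminf{\cal E}_\epsilon(t_1)$. So \eqref{dE} gives \eqref{almost}.

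Next, \eqref{Psi} with $\Psi(u)=u^2$ gives
\[
\tau Y'=-\sigma Y+2\tau^{\sigma+1}\Big(\int_{\partial H}u^{p+1}G-\int_H|\nabla u|^2G\Big)\ge\frac12Y-2(p+1){\cal E}.
\]
Thus $(\tau^{1/2}Y)'\ge-2(p+1)\tau^{-1/2}{\cal E}$. Since $u$ is bounded on $[0,T]$, integration over $(t_1,T)$ gives \eqref{Y}.\qed

\begin{proposition}\label{super}
If $N\ge3$ and $p>p_S$, then every global solution is fast.
\end{proposition}
\pf Here $\kappa:=2\sigma+2-N<0$ and $q:=N(p-1)>2^*:=2N/(N-2)$.

\step1 We find times at which $M$ is arbitrarily small while $\|\nabla u\|_{L^2}$ is bounded. Let $d$ be large. By Lemma~\ref{global}, there is a constant $A$, independent of $d$, and there are arbitrarily large $a$, such that $\int_a^{a+4d^2}\|\nabla u\|_{L^2}^2\le Ad^2$. Choose
\[
t_0\in[a,a+d^2],\quad t_1\in[a+3d^2,a+4d^2]\quad\mbox{with}\quad\|\nabla u(t_i)\|_{L^2}^2\le A.
\]
Put $a':=a+2d^2$, and let $T\in[a',t_1]$ and $x_0\in Q\cap\partial H$. Since $d^2\le T-t_0\le4d^2$, the H\"older and Sobolev inequalities give ${\cal E}(t_0)\le CAd^\kappa$. Since $\sigma<1+N/2$,
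\[
\sup_{t_0\le t<T}\zeta(t,x)\le C|x-x_0|^{2\sigma-N}\exp\Big(-\frac{|x-x_0|^2}{32d^2}\Big).
\]
The right side is integrable, and the sets $\Omega(\infty)\setminus\Omega(a)$ decrease to the empty set as $a\to\infty$. So for fixed $d$, the error term in \eqref{almost} tends to zero as $a\to\infty$, uniformly in $T$ and $x_0$. Given $\eta\in(0,1)$, take first $d$ and then $a$ large. Lemma~\ref{mono} gives $Y\le\eta^2$ on $[t_0,T)$, so
\begin{equation}\label{morrey}
\big[S(\ell^2)\big(u(T-\ell^2)^2\big)\big](x_0)\le\eta^2\ell^{-2\sigma},\qquad T\in[a',t_1],\ \ x_0\in Q\cap\partial H,\ \ 0<\ell\le d.
\end{equation}

Let $m(t):=\max_{\partial H}u(t)$, and let $T$ maximize $(t-a')^{1/2}m(t)^{p-1}$ on $[a',t_1]$. Suppose that the maximum exceeds $1$. Put $\ell:=\theta m(T)^{1-p}$, where $0<\theta\le1/2$. Then $\ell^2\le(T-a')/4\le d^2$, and $m^{p-1}\le2m(T)^{p-1}$ on $[T-\ell^2,T]$. By \eqref{rep}, \eqref{morrey} and Lemma~\ref{L1}~(2),
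\[
m(T)\le(\eta\theta^{-\sigma}+C\theta)\,m(T).
\]
This is impossible if $\theta$ and then $\eta$ are fixed small, depending only on $p$. Hence the maximum is at most $1$, and $m\le Cd^{-\sigma}$ on $[t_1-d^2/4,t_1]$.

For $f\ge0$, the Cauchy--Schwarz inequality gives
\[
[S(\ell^2)f](x)\le\exp\big(|x|^2/4\ell^2\big)\,\big([S(\ell^2)f^2](0)\big)^{\frac12}.
\]
Apply \eqref{rep} with $\ell=d/2$ at a maximum point of $u(t_1)$ in $Q$, and use \eqref{morrey}. We obtain $M(t_1)\le Cd^{-\sigma}$. Since $\|u(t_1)\|_{L^{2^*}}\le CA^{1/2}$, $q>2^*$ and $d$ is arbitrarily large,
\begin{equation}\label{Lq}
\inf_{t>0}\|u(t)\|_{L^q}=0 .
\end{equation}

\step2 We show that a solution $v$ with small $\|v(0)\|_{L^q}$ is global. For $k\in\{q,2q\}$, \eqref{Psi} gives
\[
\frac d{dt}\int_Hv^k=-\frac{4(k-1)}k\|\nabla v^{\frac k2}\|_{L^2}^2+k\int_{\partial H}v^{k+p-1}.
\]
By the H\"older and Sobolev inequalities,
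\[
\int_{\partial H}v^{k+p-1}\le C\int_Hv^{p-1}v^{\frac k2}|\nabla v^{\frac k2}|\le C\|v\|_{L^q}^{p-1}\|\nabla v^{\frac k2}\|_{L^2}^2 .
\]
So $\|v\|_{L^q}$ and $\|v\|_{L^{2q}}$ are nonincreasing. If $v$ blew up, there would be times $t$ near the blow-up time at which $K:=\|v(t)\|_{L^\infty}=\max_{s\le t}\|v(s)\|_{L^\infty}$ is arbitrarily large. But \eqref{rep} with $\ell=\theta K^{1-p}$ gives
\[
K\le C\ell^{-\frac N{2q}}+C\theta K=C_\theta K^{\frac12}+C\theta K,
\]
which bounds $K$ when $\theta$ is small. Thus $v$ is global.

By \eqref{Lq}, the solution with data $(\Omega(t),2u(t))$ is global for some $t$. Proposition~\ref{sub} now shows that $u$ is fast.\qed

\begin{proposition}\label{critical}
If $N\ge3$ and $p=p_S$, then every global solution with $M(t)=O(t^{-\alpha})$ as $t\to\infty$ is fast.
\end{proposition}
\pf We first show that, for $0\le\phi\in C_c^\infty(0,\infty)$ and $t_0<t_1$,
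\begin{equation}\label{force}
\begin{split}
\int_{t_0}^{t_1}\!\!\int_H\big(2|\partial_Nu|^2-|\nabla u|^2\big)\phi(x_N)\le{}&2\|\phi\|_{L^1}\big(E(u(t_0))-E(u(t_1))\big)^{\frac12}\\
&\times\Big(\int_{t_0}^{t_1}\|\nabla u\|_{L^2}^2+|\Omega(t_1)\setminus\Omega(t_0)|\Big)^{\frac12}.
\end{split}
\end{equation}
By the Cauchy--Schwarz inequality for sums, it again suffices to consider a short interval. Multiplying \eqref{reg} by $\xi\partial_Nu_\epsilon$, where $\xi:=\int_0^{x_N}\phi$, gives
\[
\int_H\big(2|\partial_Nu_\epsilon|^2-|\nabla u_\epsilon|^2\big)\phi=-2\int_H(1+b_\epsilon)\,\partial_tu_\epsilon\,\xi\,\partial_Nu_\epsilon .
\]
Integrate in time and apply the Cauchy--Schwarz inequality. One factor is controlled by \eqref{regenergy}. For the other, \eqref{layer} and \eqref{chi} give $\limsup\iint b_\epsilon|\nabla u_\epsilon|^2\le\frac12|\Omega(t_1)\setminus\Omega(t_0)|$. It remains to note that $\nabla u_\epsilon\to\nabla u$ strongly in $L^2$. Indeed, the norms converge, as one sees by multiplying \eqref{reg} by $u_\epsilon$, using $\int_0^{u_\epsilon}s\chi_\epsilon'(s)\,ds\le\epsilon\chi_\epsilon(u_\epsilon)$, and comparing with \eqref{Psi} for $u^2$. This proves \eqref{force}.

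Now suppose that $M(t)=O(t^{-\alpha})$ and that $u$ is not fast. As in \eqref{dyadic}, $R(t)\le Ct^\beta$. So $M(t)\ge ct^{-\alpha}$ for large $t$ by Proposition~\ref{crit}. The functions
\[
U_n(s,y):=n^\alpha u(ns,n^\beta y),\qquad1\le s\le2,
\]
are uniformly bounded and supported in a fixed ball. From \eqref{rep} with $\ell=\theta t^\beta$,
\[
ct^{-\alpha}\le M(t+\ell^2)\le C\ell^{-\frac N2}\|u(t)\|_{L^2}+C\theta t^{-\alpha}.
\]
Taking $\theta$ small gives $\|U_n(s)\|_{L^2}\ge c$.

Since $p=p_S$, we have $\beta=2/(N+2)$ and $2\alpha=(N-2)\beta$. So $\iint|\nabla U_n|^2=n^{-1}\int_n^{2n}\|\nabla u\|_{L^2}^2$, which is bounded by Lemma~\ref{global}. By the same lemma and \eqref{energy}, $E(u(n))-E(u(2n))\to0$. Applying \eqref{force} on $[n,2n]$ with $\phi(n^{-\beta}\,\cdot)$, we find
\[
\iint\big(2|\partial_NU_n|^2-|\nabla U_n|^2\big)\phi\le o(1)\,n^{\beta-1}(n+n^{N\beta})^{\frac12}=o(1).
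\]
Put $g_n(y_N):=(\int_1^2\!\int U_n^2\,dy'ds)^{1/2}$, so that $|g_n'|^2\le\int_1^2\!\int|\partial_NU_n|^2\,dy'ds$. By \eqref{Psi},
\[
\int_0^\infty g_n^2\phi''=2\iint|\nabla U_n|^2\phi+O(n^{-\alpha})\ge4\int_0^\infty|g_n'|^2\phi-o(1).
\]
A subsequence of $(g_n)$ converges weakly in $W^{1,2}(0,\infty)$ and uniformly. The limit $g\ge0$ is nontrivial, has bounded support, and satisfies $(g^2)''\ge4|g'|^2$. Hence $\log g$ is convex on each component of $\{g>0\}$. A convex function cannot tend to $-\infty$ at the finite right endpoint of such a component. This is a contradiction.\qed

\section{Proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}

\noindent{\bf Proof of Theorem~\ref{T1}.}
Let $\lambda_*:=\sup\{\lambda:T_\lambda=\infty\}$. Proposition~\ref{crit} gives $\lambda_*>0$. Fix $t_1\in(0,T_1)$. If $\lambda>1$ and $T_\lambda=\infty$, then $u_\lambda(t_1)\ge\lambda u_1(t_1)$ by Lemma~\ref{key}. By comparison, the solution with data $(\Omega_1(t_1),\lambda u_1(t_1))$ is global, so $E(\lambda u_1(t_1))\ge0$ by Lemma~\ref{global}. Since $u_1(t_1,0)>0$, this fails for large $\lambda$. Thus $\lambda_*<\infty$. By Proposition~\ref{sub}, $u_\lambda$ is fast for $\lambda<\lambda_*$. By Proposition~\ref{open}, $u_{\lambda_*}$ is not fast.\qed

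\noindent{\bf Proof of Theorem~\ref{T2}.}
Quantities without a subscript refer to $\lambda=\lambda_*$.

\step1 By Proposition~\ref{bound}, the solutions $u_\lambda$ with $\lambda<\lambda_*$ are uniformly bounded. By Lemma~\ref{L1}, $u_\lambda(t)\to u(t)$ in $L^1$ as $\lambda\nearrow\lambda_*$, for each $t<T_{\lambda_*}$. So $u$ is bounded, hence global, and Proposition~\ref{rates} gives (1).

\step2 Let $N\ge2$, and put $F_t(x'):=\int_0^tu(s,x',0)^p\,ds$. By (1) and by \eqref{weak} with $\psi=1$, for large $t$,
\[
F_t\le Ct^\beta,\qquad\int_{\partial H}F_t=\int_H(e(t)-e(0))\ge ct^{N\beta}.
\]
For small $\theta$, at least half of this integral comes from $\{|x'|\ge\theta t^\beta\}$. So $\int_{\partial H}|x'|^2F_t\ge ct^{(N+2)\beta}$. Now take $\psi=|x'|^2-(N-1)x_N^2$ in \eqref{weak}. This function is harmonic and $\partial_\nu\psi=0$. Since $M(t)\to0$, we obtain
\begin{equation}\label{oblate}
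\int_{\Omega(t)}\big(|x'|^2-(N-1)x_N^2\big)\,dx\ge ct^{(N+2)\beta}\quad\mbox{for large }t.
\end{equation}
The integral of $\psi$ over $B_{r(t)}\cap H$ is zero. So the left side is at most $CR^2(R^N-r^N)$, and (2) follows.

\step3 We prove the upper bounds in (3). Let $\epsilon:=|\lambda-\lambda_*|$ be small and $L:=|\log\epsilon|$. The constant $a$ in Lemma~\ref{key} for the pair $\lambda$, $\lambda_*$ is at most $C\epsilon^{-\sigma}$, and $t/h(t)^2\ge ct^\alpha$ for $t\ge1$. If $\lambda>\lambda_*$, that lemma gives
\[
ct^{-\alpha}\le M(t)\le C\epsilon^{-\sigma}\exp(-ct^\alpha),\qquad1\le t<T_\lambda .
\]
Hence $T_\lambda\le CL^{1/\alpha}=CL^{2p-1}$. If $\lambda<\lambda_*$, then $h_\lambda\le h$, and the same lemma gives
\[
M_\lambda(t)\le C\epsilon^{-\sigma}\exp(-ct^\alpha)\le C\exp(-ct^\alpha/2),\qquad t\ge t_0:=CL^{1/\alpha}.
\]
By \eqref{sum}, $R_\lambda(\infty)\le R(t_0)+C\le CL^{\beta/\alpha}=CL^{p-1}$.

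\step4 We prove the lower bounds in (3). Fix $C_1$ so that $M(t)\le\overline m(t):=C_1(1+t)^{-\alpha}$ for $t\ge0$. Put $t_\epsilon:=(c_1L)^{1/\alpha}$, where $c_1>0$ is small. Suppose that $t\le t_\epsilon$, $t<T_\lambda$, and $M_\lambda\le2\overline m$ on $[0,t]$. Starting at a time $s$, Lemma~\ref{L1} allows a step of length $c(1+s)^{2\beta}$. So $[0,t]$ is covered by at most $C(1+t)^{1-2\beta}=C(1+t)^\alpha$ steps, and
\begin{equation}\label{close}
\sup_{s\le t}\|e_\lambda(s)-e(s)\|_{L^1}\le C\epsilon\exp\big(C(1+t)^\alpha\big)\le\epsilon^{\frac12}
\end{equation}
if $c_1$ and $\epsilon$ are small. Note that $\overline m(t)\ge c/L$. Taking $\ell$ small and fixed, and then $\epsilon$ small, we get from \eqref{stab}
\[
M_\lambda(t)\le\overline m(t')+C\ell^{-N}\epsilon^{\frac12}+C\ell\,\overline m(t')^p\le\tfrac32\overline m(t).
\]
By continuation, $T_\lambda>t_\epsilon=cL^{2p-1}$, and \eqref{close} holds with $t=t_\epsilon$. Since $|\one_{\Omega_\lambda(t)}-\one_{\Omega(t)}|\le|e_\lambda(t)-e(t)|$, we also get, for $\lambda<\lambda_*$,
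\[
CR_\lambda(\infty)^N\ge|\Omega_\lambda(\infty)|\ge|\Omega(t_\epsilon)|-\epsilon^{\frac12}\ge cL^{N(p-1)}.
\]
This completes the proof of (3).\qed

\noindent{\bf Proof of Theorem~\ref{T3}.}
By Theorem~\ref{T1}, $u_{\lambda_*}$ is not fast. Assertions (1) and (2) therefore follow from Propositions~\ref{super} and~\ref{critical}, respectively.\qed

\end{document}
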